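\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[First-passage times via the Skorokhod embedding]
{A short proof of the first-passage asymptotics for triangular arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov, Sakhanenko and Wachtel determined the probability that a normalised
random walk with independent increments stays above a moving boundary, when the
increments and the boundary are bounded by a small number $\rho$. Their relative
error is $O(\rho^{2/3})$. We give a short proof of their theorem, based on the
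Skorokhod embedding and the reflection principle. It uses no inequality of
Berry--Esseen type, and it reduces the error to $O(\rho\sqrt{\log(1/\rho)})$.
\end{abstract}

\maketitle

\section{Introduction and the main result.}

\subsection{Introduction}
Let the $n$th row of a triangular array consist of independent centred random
variables $X_{1,n},\dots,X_{n,n}$, and write
\[
S_{k,n}:=\sum_{i=1}^kX_{i,n},\qquad
B_k^{(n)}:=\Big(\sum_{i=1}^k\E X_{i,n}^2\Big)^{1/2}.
\]
The rows are normalised by $B_n^{(n)}=1$. Given real numbers
$g_{1,n},\dots,g_{n,n}$, put
\[
T_n:=\inf\{1\le k\le n:S_{k,n}\le g_{k,n}\},\qquad
E_n:=\E[S_{n,n}-g_{n,n};T_n>n],
\]
with $\inf\emptyset=\infty$. Note that $E_n\ge0$. We are concerned with the relation
\begin{equation}\label{asymp}
\Pr(T_n>n)\sim\sqrt{\frac2\pi}\,E_n,\qquad n\to\infty.
\end{equation}

For arrays obtained by rescaling a single sequence, Denisov, Sakhanenko and
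Wachtel \cite{DSW18} proved \eqref{asymp} under the Lindeberg condition, for
boundaries with $\max_k|g_{k,n}|\to0$. Their method is also presented in the
notes \cite{DW26}. In \cite{DSW20} they showed that the Lindeberg condition does
not suffice for general arrays, and they turned to bounded increments. We work in
the same setting: for a non-random $r_n$,
\begin{equation}\label{bounded}
\max_{k\le n}|X_{k,n}|\le r_n,\qquad
g_n^*:=\max_{k\le n}|g_{k,n}|,\qquad \rho_n:=r_n+g_n^*.
\end{equation}

Theorem 1 of \cite{DSW20} gives \eqref{asymp} with relative error
$O(\rho_n^{2/3})$. Its proof rests on Arak's Berry--Esseen inequality for the
maximum of partial sums \cite{Arak}, on the classical Berry--Esseen inequality
with Tyurin's constant \cite{Tyurin}, and on several results from \cite{DSW18}.
The aim of this note is to prove the theorem without these tools. Besides basic
properties of martingales and Brownian motion, we use only the Skorokhod embedding
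and the Harris inequality. Both are stated in Section~\ref{sec:proofs}.

\subsection{Main result}
The following estimates hold for every fixed $n$.

\begin{theorem}\label{thm:main}
Let \eqref{bounded} hold. There is an absolute constant $C$ such that
\begin{equation}\label{main}
\Big|\Pr(T_n>n)-\sqrt{\frac2\pi}\,E_n\Big|
\le C\rho_n\sqrt{\log(1/\rho_n)}\;E_n\qquad\text{if }\rho_n\le1/24.
\end{equation}
Moreover, for every $m\le n$ with $B_m^{(n)}\ge24\rho_n$,
\begin{equation}\label{tail}
\Pr(T_n>m)\le\frac{4E_n}{B_m^{(n)}}.
\end{equation}
\end{theorem}

Inequality \eqref{tail} is the third assertion of \cite[Theorem 1]{DSW20}, with
the same constants. The first two assertions follow from \eqref{main}.

\begin{corollary}\label{cor}
Let \eqref{bounded} hold. There are absolute constants $C_1$ and $C_2$ such that
\begin{align}
\Pr(T_n>n)&\ge\sqrt{\frac2\pi}\,E_n\big(1-C_1\rho_n^{2/3}\big),\label{lower}\\
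\Pr(T_n>n)&\le\sqrt{\frac2\pi}\,E_n\big(1+C_2\rho_n^{2/3}\big)
\qquad\text{if }\rho_n\le1/24.\label{upper}
\end{align}
In particular, \eqref{asymp} holds if $\rho_n\to0$ and $\Pr(T_n>n)>0$ for all $n$.
\end{corollary}

\subsection{Discussion of the method and of the rate}
The proof has two steps. First we embed the walk into a Brownian motion $W$, so
that $T_n$ becomes a Brownian stopping time $\theta$. The reflection principle
expresses the tail of $\theta$ through $\E W(\theta)$, and this gives
\eqref{asymp} with the \emph{absolute} error $O(\rho_n^2\sqrt{\log(1/\rho_n)})$.
That is not yet enough, because $E_n$ may be much smaller than $\rho_n$. So, in
the second step, we apply the same estimate to the walk restarted at a time to
which it survives with probability $O(E_n/\rho_n)$. The product of the two bounds
is \eqref{main}.

Two ideas are taken from \cite{DSW18,DSW20}: restarting the walk when it reaches
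a given level or a given variance, and deriving \eqref{tail} from a correlation
inequality (see \cite[Lemma 25]{DSW18}). In \cite{DSW20} the level is
$\rho_n^{1/3}$, chosen to balance the error in Arak's inequality against the
errors of linearisation. With the sharper absolute estimate the level can be
$2\rho_n$, and nothing has to be balanced.

The connection between the tail of a Brownian stopping time $\theta$ and
$\E W(\theta)$ was established by Novikov \cite{Novikov} with a Tauberian
argument; see also \cite{ELY}. Lemma~\ref{L:bm} is a quantitative version of it
in a bounded case. The use of the embedding for rates of convergence in boundary
problems goes back to Skorokhod \cite{Skorokhod} and Sawyer \cite{Sawyer}. For an
application to survival exponents see \cite{AB}.

The rate in \eqref{main} is sharp up to the logarithmic factor.

\begin{example}
Let $X_{k,n}=\pm n^{-1/2}$ with probability $1/2$ each, let $g_{k,n}=0$ for
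$k<n$, and let $g_{n,n}$ be either $0$ or $\frac12n^{-1/2}$. Both choices give the
same event $\{T_n>n\}$, while the two values of $E_n/\Pr(T_n>n)$ differ by
$\frac12n^{-1/2}$. Since $\rho_n\le\frac32n^{-1/2}$, the relative error cannot be
$o(\rho_n)$ for both choices.\hfill$\diamond$
\end{example}

We do not know whether the logarithm can be removed in general. For identically
distributed increments and a constant boundary, the rate $n^{-1/2}$ has been
obtained by Denisov, Tarasov and Wachtel \cite{DTW}, by a longer argument which
combines reflection with local estimates.

\section{Proofs.}\label{sec:proofs}
From now on $n$ is fixed, and we write $X_k$, $S_k$, $B_k$, $g_k$, $T$, $r$,
$g^*$, $\rho$ without the row index. We also set $S_0=B_0=0$,
$\sigma_k^2:=\E X_k^2$ and $c:=\sqrt{2/\pi}$. All constants in $O(\cdot)$ are
absolute.

\subsection{An estimate for the Brownian motion}

\begin{lemma}\label{L:bm}
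Let $W$ be a standard Brownian motion with respect to some filtration, and let
$0<a\le1$. Let $\theta$ be a finite stopping time such that $W(s)\ge-a$ for all
$s\le\theta$ and $W(\theta)\le a$. Then, for all $t\ge1/2$,
\[
\Pr(\theta\ge t)\le2a\qquad\text{and}\qquad
\Pr(\theta\ge t)=\frac{c}{\sqrt t}\,\E[-W(\theta)]+O(a^2).
\]
\end{lemma}

\begin{proof}
Put $q:=\Pr(\theta\ge t)$ and $\Psi(x):=\E\sgn(x+W(1))=c\int_0^xe^{-y^2/2}dy$.
This function is odd and increasing, and $\Psi(x)=cx+O(|x|^3)$. Applying the
strong Markov property to $\E\sgn(W(t)+b)$, we get for every real $b$
\begin{equation}\label{reflection}
\Psi\Big(\frac b{\sqrt t}\Big)=\E[\sgn(W(t)+b);\theta\ge t]
+\E\Big[\Psi\Big(\frac{W(\theta)+b}{\sqrt{t-\theta}}\Big);\theta<t\Big].
\end{equation}
If $b=a$, the first term on the right equals $q$. Since $W(\theta)+a\ge0$,
replacing $t-\theta$ by $t$ can only decrease the second term. If $b=-a$, the
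first term is at most $q$. Since $W(\theta)-a\le0$, the same replacement can only
increase the second term. Therefore
\[
R(-a)\le q\le R(a),\quad\text{where}\quad
R(b):=\Psi\Big(\frac b{\sqrt t}\Big)
-\E\Big[\Psi\Big(\frac{W(\theta)+b}{\sqrt t}\Big);\theta<t\Big].
\]
In particular, $q\le\Psi(a/\sqrt t)\le ca/\sqrt t\le2a$. For $b=\pm a$ all
arguments of $\Psi$ in $R(b)$ are $O(a)$, so that
\[
R(b)=\frac c{\sqrt t}\Big(\E[-W(\theta)]+\E[W(\theta)+b;\theta\ge t]\Big)+O(a^3).
\]
The last expectation is at most $2aq\le4a^2$ in absolute value.
\end{proof}

\subsection{An estimate with an absolute error}
In this subsection we do not assume that $B_n=1$.

We use the \emph{Skorokhod embedding} in its original form; see \cite{Skorokhod}
or \cite[Chapter 14]{Kallenberg}. There exist a Brownian motion $W$ and random
pairs $(u_k,v_k)$ with $-r\le u_k\le0\le v_k\le r$, all independent, such that the
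times
\[
\tau_0:=0,\qquad
\tau_k:=\inf\{s\ge\tau_{k-1}:W(s)-W(\tau_{k-1})\notin(u_k,v_k)\}
\]
have the following properties. The sequence $(W(\tau_k))_{k\le n}$ is distributed
as $(S_k)_{k\le n}$, the differences $\xi_k:=\tau_k-\tau_{k-1}$ are independent,
and $\E\xi_k=\sigma_k^2$. We include the pairs in the initial $\sigma$-field, so
that the $\tau_k$ are stopping times, and we take $S_k=W(\tau_k)$.

\begin{lemma}\label{L:clock}
Let $r\le a\le1/40$, $B_n\le1$ and $L:=\log(1/a)$. Then
\[
\Pr\big(|\tau_n-B_n^2|>4a\sqrt L\big)\le2a^2.
\]
\end{lemma}

\begin{proof}
From any starting point, the mean exit time of $W$ from an interval of length at
most $2a$ is at most $a^2$. By the Markov property,
$\E(\xi_k-s)^+\le a^2\Pr(\xi_k>s)$. Multiplying by $p(p-1)s^{p-2}$ and
integrating over $s>0$, we get $\E\xi_k^p\le pa^2\E\xi_k^{p-1}$ for $p\ge2$. Hence
$\E\xi_k^p\le p!\,a^{2p-2}\sigma_k^2$. For $|\lambda|a^2\le1/2$ the exponential
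series now gives
\[
\E e^{\lambda\xi_k}\le1+\lambda\sigma_k^2+2\lambda^2a^2\sigma_k^2,
\qquad\text{and so}\qquad
\E e^{\lambda(\tau_n-B_n^2)}\le e^{2\lambda^2a^2}.
\]
By the Markov inequality with $\lambda=\pm\sqrt L/a$, each of the two tails is at
most $e^{2L-4L}=a^2$.
\end{proof}

\begin{lemma}\label{L:abs}
Let $r+g^*\le a\le1/40$ and $1-a\le B_n^2\le1$. Then
\[
\Pr(T>n)=cE_n+O\big(a^2\sqrt{\log(1/a)}\big).
\]
\end{lemma}

\begin{proof}
Define a finite stopping time by
\[
\theta:=\begin{cases}
\tau_T,&T\le n,\\
\inf\{s\ge\tau_n:W(s)=-a\},&T>n.
\end{cases}
\]
If $k\le T\wedge n$, then $W\ge S_{k-1}-r\ge-g^*-r\ge-a$ on $[\tau_{k-1},\tau_k]$.
If $T\le n$, then $W(\theta)=S_T\le a$. If $T>n$, then $W(\tau_n)>-a$ and
$W(\theta)=-a$. Thus $\theta$ satisfies the conditions of Lemma~\ref{L:bm}, and
$\{T>n\}=\{\theta>\tau_n\}$.

Put $\ee:=5a\sqrt{\log(1/a)}\le1/2$. By Lemma~\ref{L:clock},
$\Pr(|\tau_n-1|\ge\ee)\le2a^2$, and therefore
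\[
\Pr(\theta\ge1+\ee)-2a^2\le\Pr(T>n)\le\Pr(\theta\ge1-\ee)+2a^2.
\]
We apply Lemma~\ref{L:bm} with $t=1\pm\ee$. Since $|W(\theta)|\le a$, it yields
\[
\Pr(T>n)=O(a)\qquad\text{and}\qquad \Pr(T>n)=c\,\E[-W(\theta)]+O(a\ee).
\]
Finally, $\E S_{T\wedge n}=0$ implies that
\begin{align*}
\E[-W(\theta)]&=\E[-S_T;T\le n]+a\Pr(T>n)\\
&=E_n+(g_n+a)\Pr(T>n)=E_n+O(a^2).\qedhere
\end{align*}
\end{proof}

\subsection{Estimates in terms of $E_n$}
Let $\alpha$ be a stopping time of the walk with $1\le\alpha\le n$. By optional
stopping and the inequality $S_{T\wedge n}-g^*\le(S_n-g_n)\ind{T>n}$,
\begin{equation}\label{stop}
\E[S_\alpha-g^*;T>\alpha]=\E[S_{T\wedge n}-g^*;T>\alpha]\le E_n.
\end{equation}

We also need the \emph{Harris inequality}, see \cite{Harris} and
\cite[Theorem 2.1]{EPW}: if $F$ and $G$ are bounded, coordinatewise non-decreasing
functions of finitely many independent real random variables, then
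$\E[FG]\ge\E F\,\E G$.

\begin{lemma}\label{L:tail}
If $m\le n$ and $B_m\ge24\rho$, then $\Pr(T>m)\le4E_n/B_m$.
\end{lemma}

\begin{proof}
We first bound $\mu:=\E|S_m|$ from below, leaving out one summand at a time as in
Stein's method. The function $f(x):=x|x|$ satisfies
$\big|f(y+x)-f(y)-2|y|x\big|\le x^2$. For $k\le m$ the variable $S_m-X_k$ is
independent of $X_k$, and $\E|S_m-X_k|\le\mu$ by Jensen's inequality. Hence
\[
\E[X_kf(S_m)]\le2\sigma_k^2\,\E|S_m-X_k|+\E|X_k|^3\le(2\mu+r)\sigma_k^2.
\]
Summing over $k$ gives $\E|S_m|^3\le(2\mu+r)B_m^2$. On the other hand,
$B_m^4\le\mu\,\E|S_m|^3$ by the Cauchy--Schwarz inequality. Thus
$B_m^2\le\mu(2\mu+r)\le2(\mu+r)^2$, and
\[
\E S_m^+=\mu/2\ge B_m/3-r.
\]

Both $S_m^+$ and $\ind{T>m}$ are non-decreasing in $X_1,\dots,X_m$, and
$S_m^+\le S_m+g^*$ on $\{T>m\}$. The Harris inequality and \eqref{stop} with
$\alpha=m$ give
\[
(B_m/3-r)\Pr(T>m)\le\E[S_m^+;T>m]\le E_n+2g^*\Pr(T>m).
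\]
This proves the lemma, because $r+2g^*\le2\rho\le B_m/12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Inequality \eqref{tail} is Lemma~\ref{L:tail}. With $m=n$ it gives
$\Pr(T>n)\le4E_n$, which implies \eqref{main} for $1/160<\rho\le1/24$. So let
$\rho\le1/160$, and put
\[
m:=\min\{k:B_k\ge24\rho\},\qquad
\alpha:=m\wedge\inf\{k\ge1:S_k\ge2\rho\}.
\]
Then $B_m^2\le(24\rho)^2+r^2\le4\rho$, so $m<n$. On $\{T>\alpha\}$ we have
$-\rho\le S_\alpha\le3\rho$, and either $S_\alpha\ge2\rho$ or $\alpha=m$.
Consequently, $S_\alpha-g^*\ge\rho-3\rho\ind{T>m}$ on this event. By \eqref{stop}
and Lemma~\ref{L:tail},
\begin{equation}\label{survive}
\rho\,\Pr(T>\alpha)\le E_n+3\rho\,\Pr(T>m)\le\tfrac32E_n.
\end{equation}

Now condition on the history $\mathcal F_\alpha$ of the walk up to time $\alpha$.
On $\{T>\alpha\}$, the walk $S_{\alpha+k}-S_\alpha$ and the boundary
$g_{\alpha+k}-S_\alpha$, $1\le k\le n-\alpha$, satisfy the conditions of
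Lemma~\ref{L:abs} with $a=4\rho$. Indeed, $r+g^*+|S_\alpha|\le4\rho$, and the total
variance $1-B_\alpha^2$ lies in $[1-4\rho,1]$. The new walk stays above the new
boundary exactly when $T>n$, and its final distance from the boundary is
$S_n-g_n$. Hence, with an absolute constant $C'$,
\[
\Big|\Pr(T>n\mid\mathcal F_\alpha)
-c\,\E\big[(S_n-g_n)\ind{T>n}\mid\mathcal F_\alpha\big]\Big|
\le C'\rho^2\sqrt{\log(1/\rho)}\;\ind{T>\alpha};
\]
on $\{T\le\alpha\}$ both sides vanish. Taking expectations and using
\eqref{survive}, we obtain \eqref{main}.\qed

\subsection{Proof of Corollary~\ref{cor}.}
For $\rho\le1/24$ we have $\rho\sqrt{\log(1/\rho)}\le\rho^{2/3}$, so \eqref{lower}
and \eqref{upper} follow from \eqref{main}. For $\rho>1/24$ the right-hand side of
\eqref{lower} is non-positive as soon as $C_1\ge9$.\qed

\end{document}
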